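\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the criterion for $k$-transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} 52A35.}

\begin{abstract}
We give a one-page proof of the theorem of McGinnis \& Sadovek which characterizes the families of convex sets in $\R^d$ or $\C^d$ that have a $k$-transversal. In place of Borsuk-Ulam-type theorems on Stiefel manifolds, it uses a single explicit homotopy between a map that is generically one-to-one and a map whose fibers split into pairs. Like the original argument, it works with compact sets. We show that this is unavoidable: for arbitrary convex sets, the criterion holds for points and hyperplanes in $\R^d$ and fails in every other case.
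\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem \cite{Helly}, whether finitely many convex sets in $\R^d$ share a point can be decided by inspecting them $d+1$ at a time. Geometric transversal theory asks for similar tests for a \textit{$k$-transversal}, that is, a $k$-flat meeting all of the sets. Hadwiger \cite{Hadwiger} found one for lines and disjoint sets in the plane. The work of Goodman, Pollack and Wenger \cite{GP,Wenger,PW} settled the case of hyperplanes in $\R^d$, and McGinnis \cite{McGinnis} treated complex hyperplanes in $\C^d$.

The problem for general $k$, which goes back to Goodman \& Pollack \cite{GP}, was solved by McGinnis \& Sadovek \cite{MS}. To state their criterion, we fix a field $\FF\in\{\R,\C\}$ and integers $0\le k<d$, and we write
\[
    \kappa\coloneqq\dim_\R\FF,\qquad m\coloneqq d-k,\qquad N\coloneqq\kappa m(k+1).
\]
Flats and affine maps are taken over $\FF$, while convexity has its usual real meaning. Convex sets are nonempty, and a family may contain repeated members.

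\begin{definition}[\cite{MS}]\label{def:consistent}
Let $\F$ be a family of convex sets in $\FF^d$. We call a map $\phi\colon\F\to\FF^k$ \emph{consistent} if it has the following property. Whenever $\F'\subseteq\F$ has at most $N+1$ members and scalars $a_F^{(i)}\in\FF$, not all zero, satisfy
\begin{equation}\label{eq:given}
    \sum_{F\in\F'}a_F^{(i)}=0,\quad \sum_{F\in\F'}a_F^{(i)}\phi(F)=0\qquad(i=1,\dots,m),
\end{equation}
one can find points $q_F\in F$ and real numbers $r_F\ge0$, with the products $r_Fa_F^{(i)}$ not all zero, such that
\begin{equation}\label{eq:lifted}
    \sum_{F\in\F'}r_Fa_F^{(i)}=0,\quad \sum_{F\in\F'}r_Fa_F^{(i)}q_F=0\qquad(i=1,\dots,m).
\end{equation}
If some consistent map takes its values in $P\subseteq\FF^k$, then $\F$ is called \emph{$\FF$-dependency consistent with $(d-k)$-tuples} in $P$.
\end{definition}

\begin{theorem}[McGinnis-Sadovek \cite{MS}]\label{thm:main}
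A finite family of compact convex sets in $\FF^d$ has a $k$-transversal if and only if it is $\FF$-dependency consistent with $(d-k)$-tuples in some finite set $P\subseteq\FF^k$.
\end{theorem}

The main purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}, for both fields and all $k$ at once. From convexity it uses separation and Carath\'eodory's theorem. From topology it uses a partition of unity and the homotopy invariance of the degree modulo $2$.

In \cite[Theorem 3.4]{MS} the statement is made for arbitrary convex sets, and the proof says, without argument, that they may be assumed compact. It turns out that this reduction is valid only in the settings of Helly's theorem and of the Goodman-Pollack-Wenger theorem.

\begin{theorem}\label{thm:noncompact}
If $\FF=\R$ and $k\in\{0,d-1\}$, then Theorem \ref{thm:main} holds for arbitrary convex sets. For every other choice of $\FF$, $k$ and $d$, there is a family of $N+1$ convex sets in $\FF^d$ that admits a consistent map but has no $k$-transversal.
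\end{theorem}

Thus we obtain the unrestricted statement for all $(\FF,k,d)$ for which it is true, and the compact statement, which is what the argument of \cite{MS} establishes, in all cases.

\subsection*{Overview}

Section \ref{sec:earlier} describes the earlier proofs, says what we borrow from them, and states the topological fact we need. The proof of Theorem \ref{thm:main} is contained entirely in Section \ref{sec:main}. Theorem \ref{thm:noncompact} is proved in Section \ref{sec:noncompact}.

\section{The earlier proofs and a parity lemma}\label{sec:earlier}

McGinnis \& Sadovek place the family in $\FF^{d+1}$, project it onto the span of an orthonormal $m$-frame, and build a $\mathbb{Z}_2^m$-equivariant test map from the points of the projections nearest to the origin. A zero of this map is supplied by a Borsuk-Ulam-type theorem on Stiefel manifolds, due to Chan, Chen, Frick \& Hull \cite{CCFH} over $\R$ and to Sadovek \& Sober\'on \cite{SS} over $\C$. Both versions follow from Fadell-Husseini index computations. The real one also has more elementary proofs \cite{CCFH,MantaSoberon,Musin}. Those in \cite{MantaSoberon,Musin} follow B\'ar\'any's scheme \cite{Barany}, in which one constructs a model equivariant map with nondegenerate zeros and tracks their orbits along a generic equivariant homotopy.

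Theorem \ref{thm:main} is also a special case of Sadovek's matroidal theorem \cite{Sadovek}, which Sober\'on \cite{Soberon} extended to selection structures. Sadovek's proof again uses equivariant maps from Stiefel manifolds, together with connectivity estimates for homotopy colimits.

Our proof needs no equivariant topology or cohomology, and there are no zeros whose nondegeneracy has to be checked. It relies instead on the following basic fact.

\begin{lemma}[{\cite[\S\S 2--4]{Milnor}}]\label{lem:parity}
Let $X$ and $S$ be compact smooth manifolds without boundary of the same dimension, and let $g,h\colon X\to S$ be smoothly homotopic maps. Then, for a dense set of points $y\in S$, the fibers $g^{-1}(y)$ and $h^{-1}(y)$ are finite and their cardinalities have the same parity.
\end{lemma}

Indeed, the Homotopy Lemma of \cite[\S4]{Milnor} gives the conclusion for every common regular value of $g$ and $h$, and these are dense by Sard's theorem.

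\begin{remark}
Several ingredients of the next section have precedents. The sum weighted by $(1,\phi(F))$ in Step 2, and the use of Carath\'eodory's theorem and positivity to analyze it, are taken from \cite{MS}. We form this sum from separating affine functions rather than nearest points, which shortens the computation to one line and is close in spirit to Holmsen's treatment of hyperplanes \cite{Holmsen}. Step 3 amounts to a direct proof that $k+1$ sections of the tautological bundle over the Grassmannian of $m$-planes in $\FF^{m+k+1}$ have a common zero. That fact is classical, and it underlies the central transversal theorem of \v{Z}ivaljevi\'c \& Vre\'cica \cite{ZV} and Dol'nikov \cite{Dolnikov}. The manifold $X$ in that step is an instance of the usual incidence construction for studying rank conditions on matrices.
\end{remark}

\section{The main result}\label{sec:main}

Let $A$ be the space of affine functions $\FF^d\to\FF$. It has dimension $d+1$ over $\FF$, and we equip it with an inner product, Hermitian if $\FF=\C$. Let $G$ be the Grassmannian of $m$-dimensional subspaces $V\subseteq A$, a compact smooth manifold of real dimension $N$. The orthogonal projection $\proj_V\colon A\to V$ depends smoothly on $V$. For a compact convex set $F\subseteq\FF^d$, the set
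\[
    C_F\coloneqq\{\ell\in A\colon \re\ell(q)>0\text{ for all }q\in F\}
\]
is an open convex cone that does not contain $0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $T$ is a $k$-transversal to $\F$, identify it affinely with $\FF^k$ and pick $\phi(F)\in F\cap T$. Then \eqref{eq:given} gives \eqref{eq:lifted} with $q_F=\phi(F)$ and $r_F=1$.

For the converse, suppose that $\phi\colon\F\to\FF^k$ is consistent and that $\F$ has no $k$-transversal. In particular, $\F$ is nonempty.

\smallskip
\noindent\emph{Step 1: Separating functions.}
Every $V\in G$ meets some $C_F$. To see this, take a basis $f_1,\dots,f_m$ of $V$ and let $f=(f_1,\dots,f_m)\colon\FF^d\to\FF^m$. If $f$ has a zero, then $V$ contains no nonzero constant, so the linear parts of the $f_i$ are independent. Hence $f^{-1}(0)$ is empty or a $k$-flat, and it misses some $F\in\F$. Separating the origin from the compact convex set $f(F)$ yields a linear combination of the $f_i$ that lies in $C_F$.

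Consequently, $G$ is covered by finitely many open sets of the form $\{V\colon\proj_V(\ell_j)\in C_{F_j}\}$, with $\ell_j\in A$ and $F_j\in\F$. Take a smooth partition of unity $(\rho_j)$ subordinate to this cover, and put
\[
    \ell_{V,F}\coloneqq\sum_{j\colon F_j=F}\rho_j(V)\proj_V(\ell_j)\in V.
\]
Each $\ell_{V,F}$ depends smoothly on $V$ and lies in $C_F\cup\{0\}$. For every $V$, at least one of them is nonzero.

\smallskip
\noindent\emph{Step 2: A sum that never vanishes.}
For $z\in\FF^k$ and $\ell\in A$, write $(1,z)\otimes\ell\coloneqq(\ell,z_1\ell,\dots,z_k\ell)\in A^{k+1}$. We claim that
\[
    s(V)\coloneqq\sum_{F\in\F}(1,\phi(F))\otimes\ell_{V,F}\in V^{k+1}
\]
is nonzero for every $V\in G$. If $s(V)=0$, apply Carath\'eodory's theorem in $V^{k+1}\cong\R^N$ to the nonzero summands. It gives a nonempty subfamily $\F'$ with at most $N+1$ members and positive multiples $u_F\in V\cap C_F$ of the corresponding $\ell_{V,F}$ such that $\sum_{F\in\F'}(1,\phi(F))\otimes u_F=0$. Expand $u_F=\sum_i a_F^{(i)}f_i$ in a basis $f_1,\dots,f_m$ of $V$. The $a_F^{(i)}$ are not all zero, and comparing coefficients of $f_i$ shows that they satisfy \eqref{eq:given}. Let $q_F$ and $r_F$ be as in \eqref{eq:lifted}. Since each $f_i$ is affine,
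\[
    \sum_{F\in\F'}r_Fu_F(q_F)=\sum_{i=1}^m\sum_{F\in\F'}r_Fa_F^{(i)}f_i(q_F)=0.
\]
But the left side has positive real part, because $u_F\in C_F$ and the $r_F\ge0$ are not all zero. This proves the claim.

\smallskip
\noindent\emph{Step 3: Counting preimages.}
Let $S$ be the unit sphere of $A^{k+1}$, and let
\[
    X\coloneqq\{(V,x)\in G\times S\colon x\in(V^\perp)^{k+1}\}.
\]
This is the unit sphere bundle of a smooth vector bundle over $G$. As $\dim_\FF V^\perp=k+1$, it is a compact manifold without boundary of dimension
\[
    N+\kappa(k+1)^2-1=\kappa(d+1)(k+1)-1=\dim S.
\]
For $(V,x)\in X$ the vectors $x$ and $s(V)$ are orthogonal, so we have a smooth homotopy
\[
    g_t\colon X\longrightarrow S,\qquad g_t(V,x)\coloneqq(\cos t)\,x+(\sin t)\,\frac{s(V)}{\|s(V)\|},\qquad 0\le t\le\frac{\pi}{2}.
\]
The tuples $y=(y_0,\dots,y_k)\in S$ with $\FF$-linearly independent entries form a nonempty open set. Each of them has exactly one preimage under $g_0$, given by $x=y$ and $V=\linspan_\FF\{y_0,\dots,y_k\}^\perp$. On the other hand, every fiber of $g_{\pi/2}$ splits into pairs $(V,\pm x)$. This contradicts Lemma \ref{lem:parity}.
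\end{proof}

\section{Convex sets that are not compact}\label{sec:noncompact}

The construction of a consistent map from a transversal did not use compactness, so only the opposite implication is in question.

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
Suppose first that $\FF=\R$, that $k\in\{0,d-1\}$, and that $\phi$ is consistent. It is enough to show that finitely many points $q_F$ serve for all instances of \eqref{eq:given}. We can then shrink each $F$ to a nonempty polytope containing its chosen points and apply Theorem \ref{thm:main}.

If $k=d-1$, then \eqref{eq:given} is a single real dependency. Points $q_F$ that serve for it also serve, after rescaling the $r_F$, for any dependency with the same signs, and there are finitely many sign patterns. If $k=0$, we argue as in \cite[Remark 3.2]{MS}. Given members $F_0,\dots,F_p$ with $1\le p\le d$, take $a_{F_0}^{(i)}=1$ and $a_{F_i}^{(i)}=-1$ for $1\le i\le p$, with all other coefficients zero. Then \eqref{eq:lifted} forces the $r_{F_i}$ to be equal and positive, and the $q_{F_i}$ to coincide. This common point serves, with $r_F=1$, for all dependencies on that subfamily.

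\smallskip
\noindent\emph{The construction.}
In all remaining cases we have
\begin{equation}\label{eq:range}
    (k+1)(\kappa m-1)>m-1.
\end{equation}
We treat vectors as columns, transpose without conjugating, and write $\hat z\coloneqq(1,z)\in\FF^{k+1}$. Let $(b_1,z_1),\dots,(b_N,z_N)$ be all the pairs consisting of a vector from a fixed real basis of $\FF^m$ and a point from $\{0,e_1,\dots,e_k\}\subseteq\FF^k$. The matrices $b_j\hat z_j\tp$ form a real basis of $\FF^{m\times(k+1)}$. Let $z_0$ be the barycenter of $0,e_1,\dots,e_k$ and let $b_0\coloneqq-(b_1+\dots+b_N)$. Then $b_0\hat z_0\tp$ is minus the sum of this basis, so for real $t_0,\dots,t_N$,
\begin{equation}\label{eq:circuit}
    \sum_{j=0}^N t_jb_j\hat z_j\tp=0\quad\Longleftrightarrow\quad t_0=\dots=t_N.
\end{equation}
Next, choose $c_0,\dots,c_N\in\FF^m$, not all zero, with
\begin{equation}\label{eq:c}
    \sum_{j=0}^N b_jc_j\tp=0\qquad\text{and}\qquad\re(b_j\tp c_j)=0\quad(j=0,\dots,N).
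\end{equation}
To see that this is possible, note that the condition for $j=0$ follows from the others by taking the trace. That leaves $N+\kappa m^2$ homogeneous real linear equations in $\kappa m(N+1)$ real unknowns, and \eqref{eq:range} says precisely that there are more unknowns than equations. Now define
\[
    H_j\coloneqq\{w\in\FF^m\colon\re(b_j\tp w)>0\}\cup\{c_j\},\qquad F_j\coloneqq\{z_j\}\times H_j\subseteq\FF^d.
\]
These sets are convex, since $H_j$ is an open halfspace with one boundary point added.

\smallskip
\noindent\emph{There is no $k$-transversal.}
The $z_j$ affinely span $\FF^k$, so a $k$-transversal would be the graph of a map $z\mapsto M\hat z$, where $M\in\FF^{m\times(k+1)}$ and $M\hat z_j\in H_j$ for all $j$. The numbers $\re(b_j\tp M\hat z_j)$ are then nonnegative, and they sum to zero by \eqref{eq:circuit}, so they all vanish. By the definition of $H_j$, this gives $M\hat z_j=c_j$. It also gives $M=0$, because the matrices $b_j\hat z_j\tp$ span $\FF^{m\times(k+1)}$ over $\R$. Hence all $c_j$ are zero, a contradiction.

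\smallskip
\noindent\emph{The map $\phi(F_j)\coloneqq z_j$ is consistent.}
After extending by zeros, a solution of \eqref{eq:given} is a list of vectors $a_0,\dots,a_N\in\FF^m$ with $\sum_j a_j\hat z_j\tp=0$. It suffices to find $w_j\in H_j$ with $\sum_j a_jw_j\tp=0$, for then \eqref{eq:lifted} holds with $q_{F_j}=(z_j,w_j)$ and $r_{F_j}=1$. We are done if the linear subspace
\[
    L\coloneqq\Big\{\big(\re(b_j\tp w_j)\big)_{j=0}^N\colon w_0,\dots,w_N\in\FF^m,\ \sum_j a_jw_j\tp=0\Big\}\subseteq\R^{N+1}
\]
meets the open positive orthant. Otherwise $L$ is a proper subspace, so it is orthogonal to some nonzero $(t_0,\dots,t_N)$. The real linear functional $(w_j)\mapsto\sum_j t_j\re(b_j\tp w_j)$ then vanishes on the kernel of $(w_j)\mapsto\sum_j a_jw_j\tp$. It therefore equals $\re\tr\big(\Lambda\sum_j a_jw_j\tp\big)$ for some $\Lambda\in\FF^{m\times m}$, which means that $t_jb_j=\Lambda a_j$ for all $j$. It follows that $\sum_j t_jb_j\hat z_j\tp=0$, so by \eqref{eq:circuit} all $t_j$ equal the same number $t\neq0$. Since the $b_j$ span $\FF^m$, the matrix $\Lambda$ is invertible, and
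\[
    \sum_j a_jc_j\tp=t\Lambda^{-1}\sum_j b_jc_j\tp=0
\]
by \eqref{eq:c}. So in this case we may take $w_j=c_j$.
\end{proof}

\begin{remark}
Any data satisfying \eqref{eq:circuit} and \eqref{eq:c}, with the $c_j$ not all zero, work equally well. For lines in $\R^3$, index by $j=-2,\dots,2$ and take $z_j=j$, $b_j=(-1)^j\binom{4}{j+2}(1,j^2)$ and $c_j=(j^3,-j)$. Then \eqref{eq:circuit} holds because the fourth difference is, up to scale, the only linear relation among the values of cubic polynomials at these five points. The matrix equation in \eqref{eq:c} holds because $b_j$ is even in $j$ and $c_j$ is odd. Hence the five convex sets
\[
    F_j=\{(j,x,y)\in\R^3\colon(-1)^j(x+j^2y)>0\}\cup\{(j,j^3,-j)\}
\]
have no line transversal, although $F_j\mapsto j$ is consistent.
\end{remark}

\section{Concluding remarks}

\begin{itemize}
    \item The proof in Section \ref{sec:main} does not need $\F$ to be finite, since Step 1 selects finitely many of its members. An arbitrary family of compact convex sets therefore has a $k$-transversal exactly when it admits a consistent map to $\FF^k$.

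    \item Theorem \ref{thm:noncompact} does not affect the derivation of Dol'nikov's transversal theorem and of the real and complex central transversal theorems in \cite[Section 4]{MS}. The hypothesis there is that finitely many intersections are nonempty, so the sets can be replaced by polytopes from the start.

    \item The sets in Section \ref{sec:noncompact} can be made bounded: intersect each $H_j$ with a ball about the origin that contains all the $c_j$, and scale down the $w_j$ when $L$ meets the positive orthant. They are not closed, however, and we do not know whether Theorem \ref{thm:main} extends to closed unbounded convex sets.
\end{itemize}

\end{document}
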